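\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\B{\mathrm{B}}
\newcommand\C{\mathbf{C}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Gm{\mathbf{G}_m}
\newcommand\sO{\mathcal{O}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sW{\mathcal{W}}
\newcommand\ol{\overline}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ext{Ext}

\begin{document}
\title{Approximating the Chow ring of a classifying space\\ by smooth projective varieties}
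\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekedahl proved that the classifying space of a reductive group $H$ with centre
of positive dimension has, in any given range of degrees, the cohomology of a
smooth projective variety $X$ carrying an algebraic $H$-torsor. We extend this
from cohomology to algebraic cycles. Over a purely transcendental extension of
an arbitrary base field, $X$ can be chosen so that $\CH^i(\B H)\to\CH^i(X)$ is
an isomorphism in any given range of codimensions. Over $\C$ it can be chosen
so that this map is split injective with a homologically trivial complement.
The failure of the integral Hodge conjecture for $X$ in that range is then
exactly that for $\B H$. The same construction approximates $\B H$ up to
homotopy over $\C$, and in Hodge, de Rham and crystalline cohomology in positive
characteristic.
\end{abstract}

The Grassmannians approximate $\B\GL_r$ in several senses at once. As the
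ambient space grows they acquire its homotopy groups and, over any field, its
Hodge cohomology and its Chow ring. Ekedahl \cite[Thm~1.3]{Ek}, extending the
construction of Godeaux, Serre, Atiyah and Hirzebruch for finite groups
\cite{Se,AH}, found a substitute for the Grassmannians for every reductive group
$H$ with centre of positive dimension. Given $K$, he produced a smooth projective
variety $X$ with an $H$-torsor such that $H^i(\B H,\Z)\to H^i(X,\Z)$ is bijective
for $i\le K$. Such varieties are mostly used to study algebraic cycles, about
which the theorem itself says nothing. A non-algebraic class on $\B H$ might
become algebraic on $X$, and a non-zero cycle might vanish there. The
applications have therefore relied on topological invariants, such as Steenrod
operations or complex cobordism, to exclude this (cf.\ \cite{AH,To97,PY}). For
finite groups Totaro \cite[\S5]{To99} conjectured, on the basis of a conjecture
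of Nori, that the Chow groups of the approximating varieties are governed by
those of the classifying space, and he proved most of this in codimension $2$.

Our main result is a comparison of Chow groups, with integral coefficients, for
all these groups and in every codimension. Over a purely transcendental
extension of any base field we find $X$ for which $\CH^i(\B H)\to\CH^i(X)$ is
bijective for $i\le K$ (Theorem~\ref{Algebraic}). Over $\C$ we find $X$ for which
the Chow ring of $\B H$ is, in degrees $\le K$, a retract of that of $X$, the
kernel of the retraction being homologically trivial
(Theorem~\ref{Approximation}). We do not prove that this kernel is zero.

The comparison of cohomology is strengthened as well. In characteristic $p$,
Antieau, Bhatt and Mathew \cite[Thm~1.2]{ABM} constructed smooth projective
varieties into whose Hodge cohomology that of $\B H$ injects in a range of
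degrees, treating reductive groups through their finite subgroup schemes. We
obtain isomorphisms in all degrees below $\dim X$. Over $\C$ the classifying map
is $(\dim X)$-connected, which gives the homotopy approximation that Ekedahl
conjectured. For this last point we claim no new idea. It follows from the
quasi-projective Lefschetz theorem by an argument of Totaro, which is written out
for three exceptional groups in \cite[\S4]{PY}.

As in \cite{Ek}, $X$ is a complete intersection in a GIT quotient of $V^n$, where
$V$ is a fixed representation and $n$ is large. The new point is that its
equations can be specialised so as to become linear in all but a bounded number
of the $n$ vectors. The resulting scheme is in general very singular, but it has
an open subset which is a vector bundle over one of the open varieties that
define $\CH^*(\B H)$. Specialisation of cycles does not require properness, and
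it provides the retraction. The use of degenerations to control cycles on a very
general variety is familiar from Koll\'ar's examples \cite{Ko}. The closest
precedent for ours is Gabber's appendix to \cite{CT}, where unramified coverings
of elliptic curves are degenerated to ramified ones in order to detect symbols.

\section{The approximation}

The first lemmas hold over any field $k$. By a \emph{reductive group} we mean an
affine $k$-group scheme $H$ of finite type such that the reduced identity
component of $H_{\ol k}$ is reductive; it need not be smooth or connected. Recall
from \cite[\S1]{To99} that $\CH^i(\B H)=\CH^i(U/H)$, where $U$ is any open subset
of a representation, with complement of codimension $>i$, which is an $H$-torsor
over a variety $U/H$. If that codimension is $>K$, then $\B H$ and $U/H$ also
have the same cohomology in degrees $\le 2K$. (This applies to singular
cohomology, and to \'etale cohomology over $\ol k$ with finite coefficients of
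order invertible in $k$.)

We begin with a version of \cite[Lemma~1.2]{Ek} for group schemes.

\begin{lemma}\label{Representation}
Let $H$ be a reductive group with a centrally embedded $\Gm$. There is a closed
embedding $H\subseteq\GL(V)$ which identifies this $\Gm$ with the scalars.
\end{lemma}
\begin{proof}
The regular representation $k[H]$ is a union of finite-dimensional
subrepresentations and maps onto $k[\Gm]$. Hence $H$ has a representation
$V_1\ne0$ on which $\Gm$ acts with weight $1$. Let $V_0$ be a faithful
representation of $H/\Gm$ and put $V:=V_1\oplus(V_1\otimes V_0)$. A point of $H$
(with values in any $k$-algebra) which acts trivially on $V$ acts trivially on
$V_0$. It therefore lies in $\Gm$, and it is $1$ because it acts trivially on
$V_1$.
\end{proof}

Fix such an embedding and put $r:=\dim V$ and $h:=\dim H\ge1$. For $n\ge r$ let
$U_n\subseteq V^n$ be the set of tuples $(v_1,\dots,v_n)$ that span $V$. Its
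complement has codimension $n-r+1$. Put
\[
R_{n,m}:=\{f\in k[V^n] : f(gv)=\det(g)^mf(v)\text{ for }g\in H\},\qquad
R_n:=\bigoplus_{m\ge0}R_{n,m},
\]
and $\ol B_n:=\Proj R_n$. For each subset $S\subseteq\{1,\dots,n\}$ with $r$
elements, the determinant $\Delta_S$ of $(v_s)_{s\in S}$ lies in $R_{n,1}$.

\begin{lemma}\label{Compactification}
{\rm(i)} $\ol B_n$ is a projective variety.

{\rm(ii)} The open subset $B_n:=\bigcup_SD_+(\Delta_S)$ of $\ol B_n$ is smooth of
dimension $rn-h$, and $U_n\to B_n$ is an $H$-torsor.

{\rm(iii)} The boundary $\ol B_n\setminus B_n$ has codimension at least
$n-r+2-h$.
\end{lemma}
\begin{proof}
The smooth variety $Y:=\GL(V)/H$ is affine. Indeed, over $\ol k$ it is the image
under a finite surjective map of $\GL(V)/H_{\mathrm{red}}$, which is affine by
\cite{Ri}. Put $G:=H\cap\SL(V)$. As $H$ contains the scalars, we have
$Y=\SL(V)/G$, the determinant identifies $H/G$ with $\Gm$, and the elements of
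$R_{n,m}$ are homogeneous of degree $rm$. Thus $R_{n,0}=k$ and
\[
R_n=k[V^n]^G=k[Y\times V^n]^{\SL(V)}.
\]
By invariant theory for $\SL(V)$ (cf.\ \cite[App.~1]{GIT}), the domain $R_n$ is
finitely generated and $Y\times V^n\to\Spec R_n$ is surjective. This gives (i).
Since $\SL(V)$ is transitive on $Y$, the map $V^n\to\Spec R_n$ is surjective too.

Expanding the remaining vectors in the basis $(v_s)_{s\in S}$ identifies the
subset $\{\Delta_S\ne0\}$ of $V^n$ with $\GL(V)\times\mathbf A^{r(n-r)}$, where
$H$ acts by translation on the first factor. This is an $H$-torsor over a smooth
affine variety, whose coordinate ring is
$k[V^n][\Delta_S^{-1}]^H=R_n[\Delta_S^{-1}]_0$. This gives (ii).

Finally, the cone over the boundary is the common zero set of the $\Delta_S$ in
$\Spec R_n$, and so it is the image of $V^n\setminus U_n$. The boundary therefore
has dimension at most $rn-(n-r+1)-1$, which is (iii).
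\end{proof}

Let $L$ be the line bundle on $B_n$ given by the character $\det$, so that the
elements of $R_{n,m}$ are sections of $L^m$. We now fix integers
\begin{equation}\label{choices}
d\ge1,\qquad n\ge d+r+h,\qquad a:=\dim B_n-d,
\end{equation}
and an $m\ge1$ such that $\bigoplus_jR_{n,jm}$ is generated by $R_{n,m}$. Every
sufficiently divisible $m$ will do, and $R_{n,m}$ then embeds $\ol B_n$ in a
projective space. We regard $T:=(R_{n,m})^a$ as an affine space, and for
$f=(f_1,\dots,f_a)\in T$ we let $X_f\subseteq\ol B_n$ be the zero scheme of the
$f_j$. Call $f$ \emph{regular} if $X_f$ is contained in $B_n$ and is smooth of
dimension $d$. The boundary has codimension at least $d+2$, so by Bertini's
theorem the regular $f$ form a dense open subset of $T$. Let $F:=k(T)$ be the
function field of $T$ and $X_F$ the smooth projective $F$-scheme attached to the
generic point.

The next lemma supplies the special equations.

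\begin{lemma}\label{Linear equations}
Suppose that $k$ is infinite and that $K\ge0$ is an integer with
$d\ge(r+1)K+r^2$. There are a point $f^0\in T(k)$ and an open subset
$B'\subseteq B_{r+K}$, with complement of codimension $>K$, such that
$X_{f^0}\cap B_n$ has an open subscheme $W$ of dimension $d$ which is a vector
bundle over $B'$. The projection $W\to B'$ forgets the last $n-r-K$ vectors, and
the zero section $s\colon B'\to W$ sets them equal to $0$.
\end{lemma}
\begin{proof}
Put $n':=r+K$ and $b:=\dim B_{n'}=rn'-h$, so that $d-b\ge K$. The open subset
$E:=(U_{n'}\times V^{n-n'})/H$ of $B_n$ is a vector bundle over $B_{n'}$ of rank
$\dim B_n-b=a+(d-b)$. Let $\Lambda\subseteq R_{n,m}$ be the subspace of
polynomials that are linear in $(v_{n'+1},\dots,v_n)\in V^{n-n'}$. Its elements
are homomorphisms $E\to L^m$ of vector bundles on $B_{n'}$.

We claim that $\Lambda$ generates $\mathcal Hom(E,L^m)$. Let
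$S\subseteq\{1,\dots,n'\}$ have $r$ elements. For $i\in S$ and $l>n'$ the
polynomial
\[
\Delta_S^{m-1}\,\Delta_{(S\setminus\{i\})\cup\{l\}}
\]
lies in $\Lambda$. By Cramer's rule it is $\pm\Delta_S^m$ times the coefficient
of $v_i$ in the expansion of $v_l$ in the basis indexed by $S$. Over
$D_+(\Delta_S)$ these coefficients are linear coordinates on the fibres of $E$,
and $\Delta_S^m$ trivialises $L^m$. This proves the claim.

A point of $\Lambda^a$ defines a homomorphism $E\to(L^m)^{\oplus a}$. By the
claim, those that fail to be surjective at a given geometric point of $B_{n'}$
form a subset of $\Lambda^a$ of codimension
$\operatorname{rk}E-a+1=d-b+1>K$. Counting dimensions in $B_{n'}\times\Lambda^a$,
we see that a general $f^0\in\Lambda^a$ is surjective over an open subset $B'$
whose complement has codimension $>K$. Its kernel over $B'$ is a vector bundle
$W$ of rank $d-b$, and $W$ is the scheme-theoretic intersection of $X_{f^0}$ with
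the open subset $E|_{B'}$ of $B_n$.
\end{proof}

The variety $B'$ is the quotient of an open subset of $V^{r+K}$ with complement
of codimension $>K$, and the torsor on $B_n$ restricts along $s$ to the torsor on
$B'$. Thus
\begin{equation}\label{small model}
\CH^i(\B H)=\CH^i(B_n)\xrightarrow{\ s^*\ }\CH^i(B')
\quad\text{is bijective for }i\le K,
\end{equation}
and the same is true of cohomology in degrees $\le2K$.

\begin{lemma}\label{Specialisation}
Under the assumptions of Lemma~\ref{Linear equations} there are a $k$-embedding
$F\subseteq k((t))$ and a subscheme $\sW\subseteq B_n\times\Spec k[[t]]$, smooth
over $k[[t]]$, with generic fibre $X_{k((t))}:=X_F\otimes_Fk((t))$ and special
fibre $W$. There is a homomorphism of graded rings
\[
\sigma\colon\CH^*(X_{k((t))})\to\CH^*(W)
\]
which takes the restriction of any $\xi\in\CH^*(B_n)$ to its restriction to $W$.
\end{lemma}
\begin{proof}
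The field $k((t))$ has infinite transcendence degree over $k$. We can therefore
find $\tau\in T(k[[t]])$ with $\tau(0)=f^0$ whose coordinates are algebraically
independent over $k$. This gives the embedding of $F$. Let $\sW$ be obtained from
the zero scheme of $\tau$ in $\ol B_n\times\Spec k[[t]]$ by removing the closed
subset $X_{f^0}\setminus W$ of its special fibre. Both fibres of $\sW$ lie in
$B_n$ and are smooth of codimension $a$. As $\sW$ is locally defined by $a$
equations, it is smooth over $k[[t]]$ by the Jacobian criterion.

For any smooth scheme over a discrete valuation ring, proper or not, restriction
of cycle classes to the generic fibre is surjective. Restriction to the special
fibre factors through it, by a ring homomorphism $\sigma$ which takes the class
of a subvariety to the class of the special fibre of its closure (cf.\
\cite[\S20.3]{Fu}). The last assertion follows by pulling $\xi$ back to $\sW$.
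\end{proof}

Over $\C$ we also have to know that the cycles on $\B H$ do not themselves depend
on parameters.

\begin{lemma}\label{Rigidity}
Let $H$ be a reductive group over an algebraically closed subfield $k$ of $\C$.

{\rm(i)} $\CH^i(\B H_\C)$ has no non-zero divisible subgroup.

{\rm(ii)} $\CH^i(\B H)\to\CH^i(\B H_\C)$ is surjective.
\end{lemma}
\begin{proof}
Choose a quasi-projective $U/H$ computing $\CH^i$ as in
\cite[Remark~1.4]{To99}, and a Borel subgroup $Q$ of the identity component of
$H$. The map $\pi\colon U_\C/Q\to U_\C/H$ is smooth and projective. A suitable
power of an ample class pushes forward to a positive integer, and by the
projection formula this integer kills the kernel of $\pi^*$. The target
$\CH^i(\B Q_\C)$ of $\pi^*$ is that of a torus, so it is finitely generated. A
divisible subgroup therefore lies in the kernel of $\pi^*$ and is zero.

A class $z\in\CH^i(U_\C/H)$ is the fibre, at a complex point of $S$, of a class
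on $(U/H)\times S$ for some smooth connected $k$-variety $S$. The fibre at a
$k$-point of $S$ is defined over $k$ and is algebraically equivalent to $z$. The
algebraically trivial classes on a complex variety form a divisible group, as
they are generated by homomorphic images of Jacobians of smooth projective
curves. Hence (ii) follows from (i).
\end{proof}

A map of spaces is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$
and surjective on $\pi_d$. We write $\cl$ for the cycle map to integral
cohomology.

\begin{theorem}\label{Approximation}
Let $H$ be a complex linear algebraic group whose maximal reductive quotient has
a centre of positive dimension. Let $r$ be the dimension of a representation of
that quotient as in Lemma~\ref{Representation}. For every $d\ge1$ there are a
smooth projective variety $X$ of dimension $d$ and an algebraic $H$-torsor on $X$
whose classifying map $\phi\colon X\to\B H$ has the following properties.

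{\rm(i)} $\phi$ is $d$-connected. In particular
$\phi^*\colon H^i(\B H,\Z)\to H^i(X,\Z)$ is bijective for $i<d$.

{\rm(ii)} If $K\ge0$ and $d\ge(r+1)K+r^2$, there is a homomorphism of graded
rings
\[
\rho\colon\CH^*(X)\to\CH^*(\B H)/\CH^{>K}(\B H)
\]
which vanishes on algebraically trivial cycles and satisfies
\[
\rho(\phi^*\xi)=\xi,\qquad \cl(z)=\phi^*\cl(\rho(z))
\]
for all $\xi\in\CH^i(\B H)$ and $z\in\CH^i(X)$ with $i\le K$. Thus for $i\le K$
the group $\CH^i(X)$ is the direct sum of $\CH^i(\B H)$ and a group of
homologically trivial cycles.
\end{theorem}
\begin{proof}
By \cite{Mo}, $H$ is the semidirect product of its unipotent radical and a
reductive subgroup $H'$. The lower central series of the radical factors
$U/H'\to U/H$ into torsors under vector bundles. Hence $\B H'\to\B H$ is a
homotopy equivalence and induces an isomorphism of Chow rings. By extending the
structure group we reduce to the case where $H$ is reductive. It then contains a
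central $\Gm$.

Let $k\subset\C$ be a countable algebraically closed field over which
$H\subseteq\GL(V)$ is defined, and choose $n$ and $m$ as in and after
(\ref{choices}). Let $f\in T(\C)$ have coordinates that are algebraically
independent over $k$. Then $f$ is regular. We put $X:=X_f$ and give it the
restriction of the torsor $U_n\to B_n$.

For (i) we use the following form of the Lefschetz theorem
\cite[Part~II, \S1.2]{GM}: if $B$ is a smooth connected locally closed subvariety
of a complex projective space, then the inclusion in $B$ of its intersection with
a general linear subspace of codimension $a$ is $(\dim B-a)$-connected. The
regular points of $T$ form a connected set over which the $X_f$ form a smooth
proper family. Hence $X_f\to B_n$ is $d$-connected for every regular $f$. The
homotopy fibre of $B_n\to\B H$ is $U_n$, which is $2(n-r)$-connected, and (i)
follows.

We turn to (ii). Put $A_e:=k[[t^{1/e}]]$ and $A:=\bigcup_eA_e$, and let $\Omega$
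be the fraction field of $A$, the field of Puiseux series. The point $f$ embeds
$F$ in $\C$, and Lemma~\ref{Specialisation} embeds it in $\Omega$. Both fields
are algebraically closed and have the cardinality of the continuum, while $F$ is
countable. They are therefore isomorphic over $F$. We fix an isomorphism and use
it to identify $X$ with the generic fibre of $\sW_A$, compatibly with the maps to
$B_n$.

Each $\sW_{A_e}$ is smooth over $A_e$ with special fibre $W$. The associated
specialisation maps are compatible as $e$ varies, since each of them is induced
by restriction from $\sW_{A_e}$ to $W$. In the limit we obtain a ring
homomorphism $\sigma\colon\CH^*(X)\to\CH^*(W)$. Let $\rho$ be the composite
\[
\CH^*(X)\xrightarrow{\ \sigma\ }\CH^*(W)\xrightarrow{\ s^*\ }\CH^*(B')
\to\CH^*(B'_\C)\to\CH^*(\B H_\C)/\CH^{>K}(\B H_\C),
\]
where the last map comes from (\ref{small model}). By
Lemma~\ref{Specialisation}, $\rho(\phi^*\xi)=\xi$ whenever $\xi$ has degree
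$\le K$ and is defined over $k$. By Lemma~\ref{Rigidity}(ii) every $\xi$ is
defined over $k$. The algebraically trivial classes on $X$ form a divisible
group, so $\rho$ kills them by Lemma~\ref{Rigidity}(i).

It remains to compare cycle classes. Fix $M\ge1$. The ring $A$ is strictly
henselian with algebraically closed fraction field, so the derived direct image
of $\Z/M$ under $\Spec\Omega\to\Spec A$ is $\Z/M$. By the smooth base change
theorem, restriction gives an isomorphism
\begin{equation}\label{acyclic}
H^*(\mathcal Y,\Z/M)\xrightarrow{\ \sim\ }H^*(\mathcal Y_\Omega,\Z/M)
\end{equation}
for every smooth $A$-scheme $\mathcal Y$ of finite type. Taking
$\mathcal Y=\sW_A$ and restricting to the special fibre, we get a map
$\sigma'\colon H^*(X,\Z/M)\to H^*(W,\Z/M)$ which commutes with restriction from
$B_n$. A subvariety $Z$ of $X$ is defined over some $k((t^{1/e}))$, and its
closure in $\sW_{A_e}$ is flat over $A_e$. This closure has a cohomology class
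which restricts to the classes of its two fibres (cf.\ \cite[Cycle, \S2.3]{De};
we trivialise Tate twists using the roots of unity in $k\subset\C$). Hence
$\sigma'\circ\cl=\cl\circ\,\sigma$ modulo $M$.

Now let $z\in\CH^i(X)$ with $i\le K$. Since $d>2K$, part (i) gives
$\cl(z)=\phi^*\alpha$ for some $\alpha\in H^{2i}(\B H,\Z)$. Applying $s^*\sigma'$
we find that $\alpha$ and $\cl(\rho(z))$ have the same image in
\[
H^{2i}(B',\Z/M)=H^{2i}(\B H,\Z/M).
\]
This holds for all $M$, and $H^{2i}(\B H,\Z)$ is finitely generated. Thus
$\alpha=\cl(\rho(z))$.
\end{proof}

\begin{remark}
(i) The condition on $H$ is necessary. It is equivalent to
$H^2(\B H,\Q)\ne0$, and a smooth projective variety of positive dimension has
non-zero $H^2$.

(ii) If $H=G\times\Gm$ with $G$ reductive, we may take $V=V'\oplus V'^*\oplus\C$
with $V'$ a faithful representation of $G$. Then $\det$ is the $r$th power of the
projection to $\Gm$. The line bundle on $X$ given by that projection is therefore
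ample, as in the second half of Ekedahl's theorem.

(iii) If $H$ is not connected, the range in part (i) is the best possible.
Suppose that $\phi$ were $(d+1)$-connected, and let $X'\to X$ be the connected
\'etale cover with group $\pi_0(H)$. Then $H^i(X',\Q)=H^i(\B H^o,\Q)$ would be
spanned by algebraic classes for all $i\le d$. This gives $\chi(\sO_{X'})=1$,
whereas $\chi(\sO_{X'})$ is divisible by the degree of the cover.

(iv) One expects $\rho$ to be injective in degrees $\le K$, and we have not been
able to prove this. For $H=G\times\Gm$ with $G$ finite, this is what remains of
Totaro's conjecture for our varieties in that range. We also have no reason to
think that the bound on $d$ in part (ii) is optimal. Finally, the proof needs a
transcendental parameter, and it gives no information on Chow groups of
approximations defined over $\ol\Q$ or $\ol{\mathbf F}_p$.
\end{remark}

\subsection{Algebraic version}

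We return to an arbitrary field $k$ and regard $\B H$ as an algebraic stack. Its
Hodge cohomology $H^i(\B H,\Omega^j)$ is the cohomology of the $j$th derived
exterior power of its cotangent complex. For this, and for de Rham and
crystalline cohomology of stacks, we refer to \cite[\S2]{ABM} and \cite{To18}. We
call a map of complexes a \emph{$d$-equivalence} if its cone has no cohomology in
degrees $<d$. Equivalently, it is bijective on $H^i$ for $i<d$ and injective on
$H^d$.

The following Lefschetz theorem is in the spirit of \cite[Exp.~XII]{SGA2}. It
makes no assumption on the singularities of the compactification.

\begin{lemma}\label{Lefschetz}
Let $\ol B$ be a projective variety of dimension $N=d+a$ with an ample line
bundle $\sO(1)$, and let $B\subseteq\ol B$ be a smooth open subset whose
complement $D$ has codimension at least $d+2$. There is an $m_0\ge1$ with the
following property. Suppose that $X\subseteq B$ is smooth of dimension $d$ and is
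cut out in $\ol B$, over some extension of $k$, by $a$ forms of degrees
$\ge m_0$. Then, over that extension,

{\rm(i)} $R\Gamma(B,\Omega^j)\to R\Gamma(X,\Omega^j)$ is a $(d-j)$-equivalence
for every $j$;

{\rm(ii)} the map on geometric \'etale cohomology with coefficients in $\Z/M$ is
a $d$-equivalence for every $M$ invertible in $k$.
\end{lemma}
\begin{proof}
Let $\sE$ be a vector bundle on $B$. Extend $\sE^\vee\otimes\omega_B$ to a
coherent sheaf $\sG$ on $\ol B$ and put
\[
\sF:=R\mathcal Hom(\sG,\omega^\bullet_{\ol B})[-N],
\]
where $\omega^\bullet_{\ol B}$ is the dualising complex. Then $\sF|_B=\sE$, and
$H^i(\ol B,\sF(-l))$ is dual to $H^{N-i}(\ol B,\sG(l))$. By Serre's vanishing
theorem there is an $m_0$, unaffected by field extensions, such that
$R\Gamma(\ol B,\sF(-l))$ is concentrated in degree $N$ for all $l\ge m_0$.

The Koszul complex of the equations of $X$ is locally contractible away from
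$X$, and on $B$ it resolves $\sO_X$. Its tensor product with $\sF$ is therefore
quasi-isomorphic to $\sE|_X$. It has length $a=N-d$, and its terms other than
$\sO$ are sums of line bundles $\sO(-l)$ with $l\ge m_0$. It follows that
\begin{equation}\label{vanishing}
H^i(X,\sE(-l))=0\quad\text{for }i<d,\ l\ge m_0,
\end{equation}
and that $R\Gamma(\ol B,\sF)\to R\Gamma(X,\sE)$ is a $d$-equivalence.

If $I$ is the ideal of $D$, then $H^i_D(\ol B,\sF)$ is the direct limit over $q$
of the groups $\Ext^i(\sO/I^q,\sF)$. These are dual to
$H^{N-i}(\ol B,\sG\otimes^L\sO/I^q)$, which vanishes when $N-i>\dim D$ and in
particular when $i\le d+1$. Thus $H^i(\ol B,\sF)=H^i(B,\sE)$ for $i\le d$, and
\begin{equation}\label{restriction}
R\Gamma(B,\sE)\to R\Gamma(X,\sE)\quad\text{is a $d$-equivalence.}
\end{equation}

Choose $m_0$ to work for all the bundles $\sE=\Omega^j_B$. Let $\mathcal K_j$ be
the kernel of $\Omega^j_B|_X\to\Omega^j_X$. By the conormal sequence it is a
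successive extension of sheaves $\Omega_X^{j-q}(-l)$ with $q\ge1$ and $l\ge m_0$.
We show by induction on $j$ that $H^i(X,\Omega_X^j(-l))=0$ when $i+j<d$ and
$l\ge m_0$. The induction hypothesis gives
\[
H^i(X,\mathcal K_j(-l))=0\quad\text{for }i+j\le d,\ l\ge0.
\]
Hence $R\Gamma(X,\Omega^j_B(-l))\to R\Gamma(X,\Omega^j_X(-l))$ is a
$(d-j)$-equivalence for all $l\ge0$. For $l\ge m_0$ this and (\ref{vanishing})
complete the induction. For $l=0$ this and (\ref{restriction}) give (i).

For (ii) we work over an algebraically closed field, and let $u\colon B\to\ol B$
be the inclusion. The variety $\ol B\setminus X$ is a union of $a$ affine open
subsets. By Artin's vanishing theorem and the \v Cech spectral sequence,
$H^i(\ol B\setminus X,u_!\Z/M)=0$ for $i\ge N+a$. As $B$ is smooth, duality gives
$H^i_c(\ol B\setminus X,Ru_*\Z/M)=0$ for $i\le N-a=d$. We conclude by the
distinguished triangle
\[
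R\Gamma_c(\ol B\setminus X,Ru_*\Z/M)\to R\Gamma(B,\Z/M)\to R\Gamma(X,\Z/M).
\qedhere
\]
\end{proof}

Hodge cohomology is not homotopy invariant, so the comparison of $B_n$ with
$\B H$ needs an argument. The central $\Gm$ provides it.

\begin{lemma}\label{Hodge}
The map $H^i(\B H,\Omega^j)\to H^i(B_n,\Omega^j)$ is bijective for all $j$ and
all $i<n-r$.
\end{lemma}
\begin{proof}
With $Y=\GL(V)/H$, the stacks $\B H$, $[V^n/H]$ and $B_n$ are the quotients by
$\GL(V)$ of the smooth varieties $Y$, $Y\times V^n$ and $Y\times U_n$. For a
smooth $\GL(V)$-variety $Z$, the cotangent complex of $[Z/\GL(V)]$ is
$\Omega^1_Z\to\mathfrak{gl}(V)^*\otimes\sO_Z$, in degrees $0$ and $1$. Its $j$th
exterior power has a finite filtration, functorial in $Z$, with quotients
\[
\Omega_Z^{j-q}\otimes\Sym^q(\mathfrak{gl}(V)^*)[-q],\qquad 0\le q\le j.
\]
It is enough to compare the equivariant cohomology of these.

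The varieties $Y$ and $Y\times V^n$ are affine, and the scalars act trivially on
$Y$ and on $\mathfrak{gl}(V)$. The map
$H^0(Y,\Omega^l)\to H^0(Y\times V^n,\Omega^l)$ is the inclusion of the part of
weight $0$ for the scalars, and a representation of $\GL(V)$ of non-zero central
weight has no cohomology. So $\B H$ and $[V^n/H]$ have the same Hodge cohomology.
Next, the local cohomology of a vector bundle on $Y\times V^n$ along the
complement of $Y\times U_n$ vanishes in degrees below the codimension $n-r+1$.
Restriction to $B_n$ is therefore bijective in degrees $<n-r$.
\end{proof}

\begin{theorem}\label{Algebraic}
Let $H$ be a reductive group over a field $k$ with a centrally embedded $\Gm$,
let $r$ be the dimension of a representation as in Lemma~\ref{Representation},
and let $d\ge1$.

{\rm(i)} There are a smooth projective geometrically connected $k$-variety $X$ of
dimension $d$ and an $H$-torsor on $X$ such that
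\[
H^i(\B H,\Omega^j)\to H^i(X,\Omega^j)
\]
is bijective for $i+j<d$ and injective for $i+j=d$. The classifying map is also a
$d$-equivalence on de Rham cohomology, on geometric \'etale cohomology with
coefficients in $\Z/M$ for every $M\ge1$, and, if the base field is perfect of
positive characteristic, on crystalline cohomology.

{\rm(ii)} Let $K\ge0$ and $d\ge(r+1)K+r^2$. Over a finitely generated purely
transcendental extension $F$ of $k$ there is an $X$ as in {\rm(i)} for which,
in addition,
\[
\CH^i(\B H_F)\to\CH^i(X)\quad\text{is bijective for all }i\le K.
\]
\end{theorem}
\begin{proof}
Choose $n$ as in (\ref{choices}) and apply Lemma~\ref{Lefschetz} to
$B_n\subseteq\ol B_n$. If $k$ is infinite, we take $m$ sufficiently divisible and
$X:=X_f$ for a regular $f\in T(k)$. If $k$ is finite, we choose the $a$ forms one
at a time, of possibly different large degrees. By \cite[Thm~1.2]{Po} each can be
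taken to cut the part of the previous intersection lying in $B_n$ transversally,
and not to vanish at a chosen closed point on each component of the part lying in
the boundary. The final intersection $X$ is then smooth and misses the boundary.

Since $n-r>d$, Lemmas~\ref{Lefschetz} and \ref{Hodge} give the statement on Hodge
cohomology. In particular $H^0(X,\sO)=k$, so $X$ is geometrically connected. On
each graded piece $R\Gamma(-,\Omega^j)[-j]$ of the Hodge filtration we have a
$d$-equivalence, and the same follows for de Rham cohomology. In characteristic
$p$, the cone of the map on crystalline cohomology is derived $p$-complete, and
its reduction modulo $p$ is the cone for de Rham cohomology. It thus has no
cohomology in degrees $<d$. For \'etale cohomology with $M$ invertible we use
Lemma~\ref{Lefschetz}(ii). The case $M=p$ follows from the case $j=0$ by the
Artin--Schreier sequence, and general $M$ by d\'evissage. This proves (i).

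For (ii) we may replace $k$ by $k(x)$ and so assume that it is infinite. Take $m$
as before, $F:=k(T)$ and $X:=X_F$. The proof of (i) applies to this $X$. The
incidence variety
\[
J:=\{(x,f)\in B_n\times T : f(x)=0\}
\]
is a vector bundle over $B_n$, because $R_{n,m}$ generates $L^m$, and $X$ is the
generic fibre of $J\to T$. By homotopy invariance and localisation,
$\CH^i(B_n)=\CH^i(J)\to\CH^i(X)$ is surjective. (This half of the argument is
standard in work on the Franchetta problem, cf.\ \cite{FLV}.) For $i\le K$ it is
also injective. Indeed, by Lemma~\ref{Specialisation} its composite with
\[
\CH^i(X)\to\CH^i(X_{k((t))})\xrightarrow{\ \sigma\ }\CH^i(W)
\xrightarrow{\ s^*\ }\CH^i(B')
\]
is the isomorphism (\ref{small model}). Finally, Chow groups do not change under
purely transcendental extensions, so $\CH^i(B_n)=\CH^i(\B H)=\CH^i(\B H_F)$.
\end{proof}

\begin{remark}
(i) By the invariance just used, the single field $k(t_1,t_2,\dots)$ serves for
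all $K$.

(ii) The theorem applies to $G\times\Gm$ for every reductive group $G$ in our
sense, which includes all finite group schemes. We do not treat non-reductive
groups in characteristic $p$, where Levi subgroups need not exist.
\end{remark}

\section{Applications}

In this section we work over $\C$. The first application is that questions about
the cycle map of $\B H$ pass without loss to a projective variety. Recall that
the \emph{Griffiths group} is the group of homologically trivial cycles modulo
algebraic equivalence.

\begin{proposition}\label{Cycle map}
Let $H$, $X$ and $K$ be as in Theorem~\ref{Approximation}(ii), and let $i\le K$.

{\rm(i)} Every class in $H^{2i}(X,\Z)$ is a Hodge class, and $\phi^*$ induces an
isomorphism
\[
H^{2i}(\B H,\Z)/\cl\CH^i(\B H)\xrightarrow{\ \sim\ }H^{2i}(X,\Z)/\cl\CH^i(X).
\]

{\rm(ii)} The kernel of $\cl\colon\CH^i(\B H)\to H^{2i}(\B H,\Z)$ is mapped by
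$\phi^*$ isomorphically onto a direct summand of the Griffiths group of $X$ in
codimension $i$.
\end{proposition}
\begin{proof}
The map $\phi^*$ is bijective on $H^{2i}$, and $H^{2i}(\B H,\Q)$ is spanned by
algebraic classes (cf.\ \cite{To99}). So all classes in $H^{2i}(X,\Z)$ are Hodge
classes. The formula $\cl(z)=\phi^*\cl(\rho(z))$ shows that a class on $\B H$
which becomes algebraic on $X$ is already algebraic, and this proves (i). It also
shows that $\rho$ takes homologically trivial cycles to the kernel of $\cl$. As
$\rho$ kills algebraically trivial cycles and is a left inverse of $\phi^*$, we
get (ii).
\end{proof}

Let $G$ be any complex linear algebraic group. The Chow ring and the cohomology
ring of $\B(G\times\Gm)$ are polynomial rings in one variable over those of
$\B G$, and the proposition applies to $G\times\Gm$. Hence \emph{every}
non-algebraic class in $H^{2i}(\B G,\Z)$ gives a counterexample to the integral
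Hodge conjecture on a smooth projective variety. Likewise \emph{every} non-zero
homologically trivial cycle on $\B G$ gives a non-zero element of a Griffiths
group. In \cite{AH,To97,PY} such conclusions are drawn for classes that are
detected by a Steenrod operation or by complex cobordism. We also see that a
characteristic class of $G$-torsors with values in Chow groups is zero as soon as
it vanishes on all smooth projective varieties. Ekedahl observed the analogous
fact for cohomology.

The same degeneration controls coniveau. A cohomology class on a smooth variety
has \emph{coniveau $\ge c$} if it vanishes outside a closed subset of codimension
$\ge c$. By Bloch and Ogus \cite{BO} the coniveau filtration is the Leray
filtration for the map from the \'etale to the Zariski site, so it is preserved by
pullback along any morphism of smooth varieties.

\begin{proposition}\label{Coniveau}
Let $H$ be reductive, and let $X\subseteq B_n$ and $K$ be as in the proof of
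Theorem~\ref{Approximation}(ii). Let $\alpha\in H^j(\B H,\Z/M)$, with $j$ and $M$
arbitrary, and let $c\le K+1$. Then $\alpha$ has coniveau $\ge c$ on $X$ if and
only if it has coniveau $\ge c$ on $B_n$.
\end{proposition}
\begin{proof}
One implication is the functoriality just recalled. For the other we use the
notation of the proof of the theorem. Suppose that $\alpha$ vanishes on
$X\setminus Z$, where $Z$ has codimension $\ge c$. The set $Z$ is defined over
some $k((t^{1/e}))$, and its closure $\ol Z$ in $\sW_{A_e}$ meets $W$ in
codimension $\ge c$. Applying (\ref{acyclic}) to
$\mathcal Y=(\sW_{A_e}\setminus\ol Z)_A$, we see that $\alpha$ vanishes on
$\mathcal Y$ and hence on $W\setminus\ol Z$. Thus $\alpha$ has coniveau $\ge c$
on $W$. By pullback the same holds on $B'$, and then on the open subset
$E|_{B'}$ of $B_n$ from Lemma~\ref{Linear equations}. The complement of that
subset has codimension $\ge K+1\ge c$, so $\alpha$ has coniveau $\ge c$ on $B_n$.
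\end{proof}

\begin{remark}
Take $c=1$, for which $d\ge r^2$ is enough. The proposition says that every class
in $H^*(\B H,\Z/M)$ which is non-zero on the versal torsor over $\C(B_n)$ remains
non-zero over $\C(X)$. There it is unramified, since $X$ is smooth and
projective. Results of this kind for classes detected on elementary abelian
subgroups are given by Yagita \cite{Ya}.
\end{remark}

\end{document}
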